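# Two radial wells always scatter: a short proof of a theorem of Gell-Redman and Hassell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gell-Redman and Hassell constructed smooth double-well potentials whose scattering matrix never has the eigenvalue 1. The ratio of the two radii had to avoid a countable set. We give a one-page proof that works at one fixed frequency, needs no exceptional set, and applies to any two disjoint radial wells. A wave that a radial well fails to scatter contains only finitely many spherical harmonics about the centre of the well, and no nonzero wave has this property about two different centres. We also give a complete proof of the companion statement that an eigenvalue branch nevertheless tends to 1.

## 1. Introduction

Throughout, $n\ge2$, $\Delta=\sum\partial_j^2$, and $S_W(k)$ is the scattering matrix of $-\Delta-W$ on $\mathbb R^n$ at frequency $k>0$.

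### Known results

Let $\chi\ge0$ be smooth, with $\chi(r)=1$ for $r<1/4$ and $\chi(r)=0$ for $r>1/2$. Fix $x_0$ with $|x_0|>1$. For $0<R<|x_0|-1$ put
$$
V_R(x)=\chi(|x|)+R^{-2}\chi(|x-x_0|/R),\qquad \Omega=B(0,1)\cup B(x_0,R),
$$
and consider the problem
$$
\begin{aligned}
&(\Delta+k^2+W)u=0,\quad (\Delta+k^2)v=0 &&\text{in }\Omega,\\
&u=v,\quad \partial_\nu u=\partial_\nu v &&\text{on }\partial\Omega,
\end{aligned}\tag{1}
$$
for $u,v\in C^1(\overline\Omega)$.

**Theorem (Gell-Redman and Hassell [GH, Theorem 1]).** *For any sequence of positive numbers $\lambda_i\to\infty$ there is a countable set $\Lambda$ such that, for $R\notin\Lambda$, $W=\lambda_iV_R$ and every $k>0$, problem (1) has no nonzero solution. Hence 1 is never an eigenvalue of $S_{\lambda_iV_R}(k)$.*

Since $\Omega$ is disconnected, the first assertion must exclude pairs that vanish on exactly one ball. Such pairs do exist (see the remark in §5). One can require $v$ to be *entire*, meaning that it solves its equation on all of $\mathbb R^n$, as it does in scattering. Alternatively, one can require the pair to be nonzero on each ball, as the proof in [GH] does implicitly. We prove the theorem under both readings.

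The proof in [GH] shows that a radial Wronskian is analytic in $k$ and $R$. To see that it is not identically zero, it estimates the displacement of the zeros of a radial solution at high frequency, by comparison with two square wells. A countability argument then produces $\Lambda$.

The same paper sketches, using Levinson's theorem and a monotonicity theorem for phase shifts, why for large $\lambda_i$ an eigenvalue branch tends to 1 at a positive frequency. The two facts together disprove a claim of Newton [N]. The assumption $n\ge2$ is implicit in [GH]: when $n=1$, $S_W(k)$ is a continuous $2\times2$ matrix and cannot have both properties.

I know of no other proof of the theorem. Later results showing that every incident wave scatters rely on a corner or another singularity of the scatterer [BPS, PSV] and do not cover these smooth potentials. See [CV] for a recent survey.

### What is new

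A *radial well* in the ball $B(a,\rho)$ is a nonzero function $W\in C_c^\infty(B(a,\rho))$ with $W\ge0$ that depends only on $|x-a|$. A *double well* is a sum of radial wells in two balls $B_j=B(a_j,\rho_j)$ with disjoint closures. We then write $\Omega=B_1\cup B_2$. Every $\lambda V_R$ with $\lambda>0$ is a double well.

**Theorem 1.** *Let $W$ be any double well and let $k>0$. If $(u,v)$ solves (1) and $v$ is entire, then $u=v=0$. Hence 1 is not an eigenvalue of $S_W(k)$.*

So one may take $\Lambda=\emptyset$, for all strengths at once, and the two wells may have unrelated profiles.

Like [GH], the proof (§3) uses separation of variables and Rellich's lemma. The rest consists of two integrations by parts and the fact that $e^{c(z+1/z)}$ is not a rational function when $c\neq0$. It uses no analytic dependence on parameters, no high-frequency estimate, no comparison of zeros and no countability argument.

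The later sections are not needed for Theorem 1.

- §4 proves the second reading of the theorem of [GH] in a few lines, from the same lemma.
- §5 proves in full the existence of the eigenvalue branch. It is longer than the sketch in [GH], but uses neither of the two theorems quoted there.
- §6 deduces that the generic well never has the eigenvalue 1. This answers the first open problem of [GH] in the sense of Baire category.

## 2. Standard facts

For $g\in L^2(S^{n-1})$ let
$$
v_g(x)=\int_{S^{n-1}}e^{ikx\cdot\omega}g(\omega)\,d\omega .
$$
The map $g\mapsto v_g$ is injective, because the Fourier transform is. Let $R_0=(-\Delta-k^2-i0)^{-1}$ be the outgoing free resolvent, which is convolution with a radial function $\Phi_k$. Write $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$.

We use three textbook facts; see [SW, Ch. IV] for the first and [M, Y] for the others. In them, $\Omega$ is any finite union of balls with disjoint closures, so its exterior is connected.

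**(F1) Funk–Hecke formula.** If $Y$ is a spherical harmonic of degree $l$, then
$$
v_Y(r\theta)=(2\pi)^{n/2}i^l(kr)^{1-n/2}J_{l+n/2-1}(kr)\,Y(\theta).
$$

**(F2) Rellich's lemma.** If $F\in L^2(\Omega)$ and $\widehat F=0$ on the sphere $|\xi|=k$, then $R_0F=0$ outside $\overline\Omega$.

**(F3) The scattering matrix.** Let $W\in C_c^\infty(\Omega)$ be real. On $L^2(\Omega)$, the operator $R_0$ is compact and $I-R_0W$ is invertible. Let $u_g$ solve $u_g=v_g+R_0Wu_g$, so that $(\Delta+k^2+W)u_g=0$. Then
$$
S_W(k)=I+2iA,\qquad (Ag)(\omega)=\gamma\,\widehat{Wu_g}(k\omega),
$$
with a constant $\gamma=\gamma(n,k)>0$. The operator $S_W(k)$ is unitary and analytic in $k>0$, and $A$ is compact.

The scattering matrix of [GH] is conjugate to this one by the antipodal map, so it has the same eigenvalues.

## 3. Proof of Theorem 1

Suppose $(u,v)$ solves (1), and let $B(a,\rho)$ be one of the two balls. For a spherical harmonic $Y$ of degree $l$, put
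$$
f(r)=\int_{S^{n-1}}u(a+r\theta)\overline{Y(\theta)}\,d\theta,\qquad
h(r)=\int_{S^{n-1}}v(a+r\theta)\overline{Y(\theta)}\,d\theta .
$$
With $E=k^2$ and $q(r)=l(l+n-2)r^{-2}-E$, these functions lie in $C^1[0,\rho]$ and satisfy
$$
\begin{gathered}
(r^{n-1}f')'=r^{n-1}(q-W)f,\qquad (r^{n-1}h')'=r^{n-1}qh,\\
f(\rho)=h(\rho),\qquad f'(\rho)=h'(\rho).
\end{gathered}\tag{2}
$$

**Lemma 2.** *If $E\in\mathbb R$ and $l(l+n-2)>\rho^2(E+\max W)$, then the only solution of (2) in $C^1[0,\rho]$ is $f=h=0$.*

*Proof.* Suppose there is a nonzero solution. Taking real or imaginary parts, we may assume it is real. Since $f$ and $h$ have the same Cauchy data at $\rho$, neither is identically zero, so neither vanishes on an interval.

The hypothesis gives $q\ge q-W>0$ on $(0,\rho]$. Hence
$$
r^{n-1}f(r)f'(r)=\int_0^r s^{n-1}\big(f'^2+(q-W)f^2\big)\,ds>0 .
$$
So $f$ has no zero in $(0,\rho]$. The same argument applies to $h$, so $fh$ has a constant sign. As $W\ge0$ and $W\not\equiv0$, this contradicts
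$$
\int_0^\rho r^{n-1}Wfh\,dr=\Big[r^{n-1}(fh'-f'h)\Big]_0^\rho=0. \qquad\square
$$

*Proof of Theorem 1.* Expand the entire solution $v$ in spherical harmonics about $a_j$. Each coefficient $h$ solves the free radial equation for all $r>0$ and is regular at $0$. It is therefore a multiple of $r^{1-n/2}J_{l+n/2-1}(kr)$. By Lemma 2, only finitely many coefficients are nonzero. So by (F1) there are polynomials $p_1,p_2$ with
$$
v(x)=\int_{S^{n-1}}e^{ik(x-a_j)\cdot\omega}p_j(\omega)\,d\omega,\qquad j=1,2 .
$$
Since $g\mapsto v_g$ is injective,
$$
p_2(\omega)=e^{ib\cdot\omega}p_1(\omega)\quad\text{on }S^{n-1},\qquad b=k(a_2-a_1)\ne0 .
$$

Restrict this identity to a great circle $\omega=e\cos t+e'\sin t$, where $e=b/|b|$ and $e'\perp e$ is a unit vector. There each $p_j$ is a Laurent polynomial $P_j$ in $z=e^{it}$, and
$$
P_2(z)=e^{i|b|(z+1/z)/2}P_1(z).
$$
This holds for $|z|=1$, hence for all $z\neq0$. The exponential has an essential singularity at $0$, so it is not rational. Therefore $P_1=0$.

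These great circles cover the sphere, so $p_1=0$ and $v=0$. By (2), every coefficient $f$ of $u$ now has zero Cauchy data, so $u=0$.

Finally, suppose $S_W(k)g=g$. By (F3) and (F2), the function $u_g-v_g=R_0Wu_g$ vanishes outside $\overline\Omega$. So $(u_g,v_g)$ solves (1), which gives $v_g=0$ and $g=0$. $\square$

## 4. The second reading

Here $v$ is only assumed to be defined on $\overline\Omega$. Lemma 2, applied at a negative energy, replaces the high-frequency analysis of [GH].

**Proposition 3.** *For any sequence $\lambda_i>0$ there is a countable set $\Lambda$ such that, for $R\notin\Lambda$, $W=\lambda_iV_R$ and $k>0$, no solution of (1) is nonzero on both balls.*

*Proof.* Let $T_\lambda$ be the set of $k>0$ for which (1) has a nonzero solution on the unit ball alone, with $W=\lambda\chi(|x|)$. For each $l$, let $f,h\sim r^l$ be the regular solutions of the two differential equations in (2). They are entire functions of $E$. (As usual, $y=r^{-l}f$ is obtained by iterating the Volterra equation $y(r)=1-\int_0^r\int_0^s(t/s)^{n+2l-1}(E+W(t))y(t)\,dt\,ds$, and similarly for $h$.)

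Problem (2) has a nonzero solution exactly when the entire function $d_l(E)=(fh'-f'h)(1)$ vanishes. By Lemma 2, $d_l(E)\neq0$ for $E<-\max W$. So each $d_l$ has countably many zeros, and $T_\lambda$ is countable.

By scaling, a solution that is nonzero on both balls requires $k\in T_{\lambda_i}$ and $kR\in T_{\lambda_i}$. Take $\Lambda=\bigcup_i\{s/t:s,t\in T_{\lambda_i}\}$. $\square$

## 5. An eigenvalue branch that tends to 1

**Theorem 4.** *Let $W$ be a double well and let $N\ge1$. For every sufficiently large $\lambda$ there are at least $N$ frequencies $k_0>0$ with the following property. On some interval $(k_0,k_1)$, the operator $S_{\lambda W}(k)$ has an analytic eigenvalue branch $e^{2i\delta(k)}$ such that $\delta(k)$ tends to $\pi$ from below as $k\downarrow k_0$.*

By Theorem 1, the limit 1 is not an eigenvalue of $S_{\lambda W}(k_0)$. This gives the corollary in [GH, §5], again with no exceptional radii.

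We detect the eigenvalue with a quadratic form, as in the inside–outside duality of [EP, KL, LV]. Those papers treat obstacles or media with a sharp boundary, so we give a direct argument. The idea of a trial function supported on one ball appears in [CGH].

*Proof.* Write $U=\lambda W$, $S=S_U$ and $B_1=B(0,\rho)$, and apply (F3) to $U$. Define a continuous quadratic form on $L^2(\Omega)$ by
$$
Q_k(\phi)=\int_\Omega U\phi\;\overline{(\phi-R_0U\phi)}\,dx .
$$
Then $\langle Ag,g\rangle=\gamma\int Uu_g\overline{v_g}=\gamma Q_k(u_g)$. For $\pi/2<\alpha<\pi$ define an arc and a closed convex cone:
$$
\Gamma_\alpha=\{e^{2i\delta}:\alpha\le\delta<\pi\},\qquad
\Sigma_\alpha=\{te^{i\delta}:t\ge0,\ 0\le\delta\le\alpha\}.
$$

**Step 1.** *If $S(k)$ has no eigenvalue on $\Gamma_\alpha$, then $Q_k(\phi)\in\Sigma_\alpha$ for every solution $\phi\in C^2(\overline\Omega)$ of $(\Delta+k^2+U)\phi=0$.*

The operator $A$ is compact and normal, and its eigenvalues $e^{i\delta}\sin\delta$ lie in $\Sigma_\alpha$. So $Q_k(u_g)\in\Sigma_\alpha$ for all $g$. It remains to show that $\phi$ is an $L^2(\Omega)$-limit of functions $u_g$, which is the usual Runge argument.

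Let $F\in L^2(\Omega)$ satisfy $\int Fu_g=0$ for all $g$. By (F3) we can solve $w=R_0(F+Uw)$. Put $G=F+Uw$. Since the kernel of $R_0$ is symmetric,
$$
\int Gv_g=\int Gu_g-\int (R_0G)\,Uu_g=\int Fu_g=0\qquad\text{for all }g .
$$
So $\widehat G=0$ on $|\xi|=k$. By (F2), the function $w\in H^2_{\rm loc}$ vanishes outside $\overline\Omega$. As $F=-(\Delta+k^2+U)w$, Green's formula gives $\int F\phi=0$. By Hahn–Banach, $\phi$ lies in the closure of the space of all $u_g$.

**Step 2.** *For large $\lambda$ there are $N$ frequencies $k_*>0$, and solutions $\phi_k$ as in Step 1, such that*
$$
Q_k(\phi_k)/|Q_k(\phi_k)|\to-1\qquad\text{as }k\downarrow k_* .\tag{3}
$$

On $B_1$, let $\phi_k(r)$ and $j_k(r)$ be the radial solutions of $(\Delta+k^2+U)\phi=0$ and $(\Delta+k^2)j=0$ that equal 1 at the origin. Thus $j_k$ is the spherical mean of a plane wave, a multiple of $(kr)^{1-n/2}J_{n/2-1}(kr)$. Set $\phi_k=0$ on $B_2$.

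Take the continuous Prüfer angles $\vartheta=\arg(\phi_k'+i\phi_k)$ and $\vartheta_0=\arg(j_k'+ij_k)$ that equal $\pi/2$ at $r=0$. Put
$$
\Psi(k)=\vartheta(\rho)-\vartheta_0(\rho),
$$
a continuous function of $k$. Each angle crosses multiples of $\pi$ only upwards, and does so exactly at the zeros of the corresponding solution. So if $Z$ counts zeros in $(0,\rho]$, then $\Psi(k)/\pi$ differs from $Z(\phi_k)-Z(j_k)$ by less than 1.

Sturm's comparison theorem gives two bounds.

- On some interval $W\ge\varepsilon>0$. Comparing with $j_{\sqrt{\varepsilon\lambda}}$ there shows that $Z(\phi_1)\to\infty$ as $\lambda\to\infty$. Hence $\Psi(1)>(N+2)\pi$ for all large $\lambda$. Fix such a $\lambda$.
- With $\kappa=(k^2+1+\max U)^{1/2}$, we have $Z(\phi_k)\le Z(j_\kappa)+1$. As $k\to\infty$ we have $\kappa-k\to0$, while the gaps between Bessel zeros tend to $\pi$. So for large $k$ we get $Z(j_\kappa)\le Z(j_k)+1$, and hence $\Psi(k)<3\pi$.

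For each $m=3,\dots,N+2$ there is therefore a largest $k_*$ with $\Psi(k_*)=m\pi$, and $\Psi(k)<m\pi$ for $k>k_*$. These $N$ frequencies are distinct.

On $B_1$, the function $\phi_k-R_0U\phi_k$ is a smooth radial solution of the free equation. So it equals $c(k)j_k$, where $c(k)=1-\int\Phi_kU\phi_k$ is continuous in $k$. Thus
$$
Q_k(\phi_k)=\overline{c(k)}\,D(k),\qquad
D(k)=\int_{B_1}U\phi_kj_k\,dx=|\partial B_1|\,(\phi_kj_k'-\phi_k'j_k)(\rho).
$$
The last expression is a positive multiple of $\sin\Psi(k)$. Hence $D(k_*)=0$, and $D(k)$ has sign $(-1)^{m-1}$ for $k$ slightly larger than $k_*$.

Since $U\phi_k$ is radial, its Fourier transform equals $D(k)$ on $|\xi|=k$. So at $k=k_*$, (F2) shows that $\phi_k$ and $c(k)j_k$ have the same Cauchy data at $\rho$. Therefore $c(k_*)$ is a positive multiple of $e^{i\Psi(k_*)}=(-1)^m$. This proves (3).

**Step 3.** *Extracting the branch.*

The operator $S(k_*)$ has only finitely many eigenvalues in the open lower half-plane. Indeed, with $\psi=U^{1/2}u_g$,
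$$
\operatorname{Im}\langle Sg,g\rangle=2\gamma\Big(\|\psi\|^2-\operatorname{Re}\langle\psi,U^{1/2}R_0U^{1/2}\psi\rangle\Big),
$$
and by compactness of $R_0$ this is nonnegative for $g$ in a subspace of finite codimension. So we can choose $\alpha$ such that $S(k_*)$ has no spectrum on $\Gamma_\alpha$.

Take $k_1>k_*$ close to $k_*$. By continuity, $e^{2i\alpha}$ is not in the spectrum of $S(k)$ for any $k\in[k_*,k_1]$. By (3) and Step 1, $S(k_1)$ has an eigenvalue on $\Gamma_\alpha$.

We now use analytic perturbation theory [K, Theorem II.1.10 and §VII.1.3]: near an isolated eigenvalue of finite multiplicity, the spectrum of an analytic unitary family consists of finitely many analytic branches. Continue our eigenvalue to the left, as an analytic branch $e^{2i\delta(k)}\ne1$, on a maximal interval $(k_0,k_1]$ with $k_0\ge k_*$. The branch cannot meet $e^{2i\alpha}$, so we may take $\alpha<\delta(k)<\pi$.

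Suppose the branch had a limit point $\zeta\ne1$ as $k\downarrow k_0$. Then $\zeta\in\Gamma_\alpha$ would be an isolated eigenvalue of $S(k_0)$ of finite multiplicity, and in particular $k_0>k_*$. For $k$ near $k_0$, a small circle about $\zeta$ is free of spectrum, so our branch stays inside it. By the identity theorem, our branch coincides with one of the finitely many analytic branches through $\zeta$. It then continues past $k_0$, contradicting maximality.

Hence $\delta(k)\to\pi$. Since $k_0\in[k_*,k_1)$ and $k_1$ is as close to $k_*$ as we wish, the $N$ values of $k_*$ give $N$ distinct values of $k_0$. $\square$

**Remark.** The pair $(\phi_{k_*},c(k_*)j_{k_*})$ on $B_1$, extended by zero to $B_2$, solves (1). This is why one of the two readings in §1 is needed. If the two wells are identical, the same pair can be placed on both balls. So Proposition 3, unlike Theorem 1, does need an exceptional set.

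## 6. The generic well

**Corollary 5.** *Let $B$ be a ball centred at $0$. Let $X$ be the completely metrizable space of smooth $W\ge0$ supported in $\overline B$, with the $C^\infty$ topology. The set of $W\in X$ such that 1 is not an eigenvalue of $S_W(k)$ for any $k>0$ is a dense $G_\delta$.*

*Proof.* Approximate $W$ by $W((1+\varepsilon)x)$, which is supported in a smaller ball. In the remaining shell, add a double well of arbitrarily small amplitude. If $Sg=g$ for the sum, then (F2) and (F3), applied to the three balls, show that $(u_g,v_g)$ solves (1) on the two new balls. Theorem 1 gives $g=0$. So the set is dense.

Let $(e_j)$ be an orthonormal basis of $L^2(S^{n-1})$. Let $C_m$ be the set of $W\in X$ such that $S_W(k)g=g$ for some $k\in[1/m,m]$ and some $g$ with
$$
\|g\|\le1,\qquad \max_{j\le m}|\langle g,e_j\rangle|\ge1/m .
$$
These $g$ form a weakly compact set, and the formula in (F3) shows that $S_W(k)$ is norm-continuous in $(W,k)$. So each $C_m$ is closed. Our set is the complement of $\bigcup_mC_m$. $\square$
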